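\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\p}{\bar\partial}
\newcommand{\n}{\nabla}
\newcommand{\E}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\grg}{\mathfrak{g}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bg}{\mathrm{bg}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Background cohomology and Dolbeault cohomology]
{Background cohomology and Dolbeault cohomology of a non-compact K\"ahler $G$-manifold}
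\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman's background cohomology of an equivariant holomorphic bundle over a
non-compact K\"ahler $G$-manifold is defined by means of a Hermitian metric and a
generic weight function. We give a short proof of his theorem that it depends on
neither choice. We show that for every admissible weight, generic or not, each
isotypic component of the weighted $L_2$-cohomology is the corresponding component
of the ordinary Dolbeault cohomology. Apart from standard $L_2$ Hodge theory, the
proof uses the Cartan formula, the divergence theorem, and a linear ordinary
differential equation.
\end{abstract}
\maketitle

\section{Introduction}\label{S:introduction}

Let a compact Lie group $G$ act on a non-compact K\"ahler manifold $M$ with moment
map $\mu$, and let $E$ be an equivariant holomorphic vector bundle over $M$. In
\cite{Br15} Braverman attached to these data a representation
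$H^{0,\bullet}_\bg(M,E)$ of $G$ with finite multiplicities, the \emph{background
cohomology}, which refines the index studied in \cite{Br02}. Its definition
involves two auxiliary choices. The main results of \cite{Br15}, Theorems~5.7
and~5.9, say that different choices lead to canonically isomorphic spaces. In this
paper we give a simpler proof of these theorems by identifying the background
cohomology with a space whose definition involves no choices.

\subsection{The assumptions}
As in \cite{Br15}, the manifold is complete, the function $\rho=|\mu|^2/2$ is
proper, and its critical set is compact. The metric has to be K\"ahler, and the
action Hamiltonian, only outside a compact set.

\subsection{The deformed cohomology and the background cohomology}
Choose a metric $h^E$ on $E$ and a function $s$ which is \emph{admissible}, i.e.,
satisfies the growth condition \eqref{E:admissible}. The \emph{deformed
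cohomology} is the reduced $L_2$-cohomology of
$e^{-s(\rho)}\circ\p\circ e^{s(\rho)}$. Let $H^{0,\bullet}_{s,V}(M,E)$ be its
isotypic component of type $V\in\Irr G$. The $V$-component of the background
cohomology is this space for a \emph{generic} $s$, one for which the dimensions
are minimal.

Let $H^{0,\bullet}_V(M,E)$ be the cohomology of $\p$ on all smooth $V$-isotypic
forms, with no condition at infinity. We prove in Theorem~\ref{T:comparison} that
for every $h^E$ and every admissible $s$, multiplication by $e^{s(\rho)}$ induces
an isomorphism
\begin{equation}\label{E:intro}
   H^{0,p}_{s,V}(M,E)\ \simeq\ H^{0,p}_V(M,E).
\end{equation}
Both independence theorems, with their cocycle conditions, follow at once. It also
follows that every admissible function is generic.

\subsection{The method}
Contraction with the $(0,1)$-part of the unit normal to the level sets of $\rho$
is a homotopy between zero and a first order operator $T$. On isotypic forms $T$
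differentiates only along the gradient lines of $\rho$. Hence it can be inverted
near infinity by solving an ordinary differential equation. The divergence theorem
gives a lower bound for $T$ in the weighted norm. This one inequality yields both
the finiteness of the multiplicities and \eqref{E:intro}. It also gives a short
proof of the Kodaira-type vanishing theorem of \cite{Br15}.

\subsection{Earlier work}
The proof in \cite{Br15} follows the harmonic forms along a ray $s_1+ts_2$ of
admissible functions. It relies on the spectral estimates of \cite{Br02}, on
Kato's theory of holomorphic families of type (B), and on a connection on the
resulting bundle of harmonic forms. Further arguments then give the cocycle
condition and the independence of $h^E$. None of these steps is needed here, and
we use no result of \cite{Br02} or \cite{Br15}. The sequel \cite{Br24} quotes the
independence theorems from \cite{Br15}. For the invariant cohomology of a
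prequantum line bundle, with $G$ acting freely on $\mu^{-1}(0)$, it shows that
large multiples of a suitable $s$ are generic. To our knowledge \eqref{E:intro} is
new.

The deformation by $|\mu|^2$, and the observation that the derivative along the
Hamiltonian vector field of $\rho$ has order zero on isotypic forms, come from
Tian and Zhang \cite{TZ} and Braverman \cite{Br02,Br15}, following Witten
\cite{Witten}. For the de Rham complex it is classical to compute
$L_2$-cohomology by radial integration and a Hardy-type inequality, see Cheeger
\cite{Cheeger} and Zucker \cite{Zucker}. De Rham analogues of \eqref{E:intro} can
be found in \cite{AS,Bullock,He}. Our point is that the group action makes radial
integration available for $\p$. A related finiteness theorem, for circle actions
on complex manifolds with boundary, was obtained from the $\p$-Neumann problem by
Hsiao, Huang, Li and Shao \cite{HHLS}.

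\subsection{The organization of the paper}
Section~\ref{S:notation} fixes the notation and lists the standard facts we use.
In Section~\ref{S:results} we state the comparison theorem and deduce the
independence theorems from it. Section~\ref{S:cartan} contains the inequality for
$T$, and Section~\ref{S:proof} the proof of the comparison theorem.
Section~\ref{S:vanishing}, on which nothing else depends, treats the vanishing
theorem.

\section{Preliminaries and notations}\label{S:notation}

In this section we recall the setting of \cite[\S4]{Br15} and some textbook facts
about $\p$ on a complete manifold.

\subsection{Tamed manifolds}\label{SS:tamed}
Let $(M,J,g^M)$ be a complete Hermitian manifold on which a compact Lie group $G$
acts by holomorphic isometries. We write $\bfu_M$ for the vector field generated
by an element $\bfu$ of the Lie algebra $\grg$, and we fix an invariant scalar
product on $\grg$. Let $\mu:M\to\grg^*$ be a smooth equivariant map (denoted
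$\widetilde\mu$ in \cite{Br15}) and let $\bfv:M\to\grg$ correspond to it under the
scalar product. Set
\[
   \rho\ :=\ |\mu|^2/2,\qquad v(x)\ :=\ \bfv(x)_M(x).
\]
We assume that $M$ is \emph{tamed}. This means that $\mu$ is proper and that,
outside an invariant compact set $K$,
\begin{enumerate}
\item $g^M$ is K\"ahler, with K\"ahler form $\omega=g^M(J\cdot,\cdot)$;
\item $d\langle\mu,\bfu\rangle=\iota_{\bfu_M}\omega$ for all $\bfu\in\grg$;
\item $v$ has no zeros.
\end{enumerate}
Taking $\bfu=\bfv(x)$ in the second condition, we find the gradient of $\rho$:
\begin{equation}\label{E:grad}
   \n\rho\ =\ Jv\qquad\text{on } M\setminus K.
\end{equation}
The sets $M_r:=\{\rho\le r\}$ are compact.

\subsection{Admissible functions}\label{SS:admissible}
Let $E$ be a $G$-equivariant holomorphic vector bundle. Hermitian metrics $h^E$ on
$E$ are always taken to be invariant. Put
$\E=E\otimes\Lambda^\bullet(T^{0,1}M)^*$ and let $\Omega^{0,\bullet}(M,E)$ be the
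space of its smooth sections. Over $M\setminus K$ the Chern connection of $h^E$
and the Levi-Civita connection induce a Hermitian connection $\n$ on $\E$. If
$\mathcal L_\bfu$ is the infinitesimal action of $\bfu\in\grg$ on sections, then
\begin{equation}\label{E:muE}
   \mu^\E(\bfu)\ :=\ \n_{\bfu_M}-\mathcal L_\bfu
\end{equation}
is an endomorphism of $\E$. Define
\[
   \nu\ :=\ |\bfv|+\|\n v\|+\|\mu^\E(\bfv)\|+|v|+1 .
\]
Following \cite[Definition~4.8]{Br15}, we call a smooth function
$s:[0,\infty)\to[0,\infty)$ with $s'>0$ \emph{admissible} for $h^E$ if
$f:=s'(\rho)$ satisfies
\begin{equation}\label{E:admissible}
   \lim_{x\to\infty}\ \frac{f^2|v|^2}{|df||v|+f\nu+1}\ =\ \infty .
\end{equation}
We shall use only the following consequence of this condition:
\begin{equation}\label{E:growth}
   \lim_{x\to\infty}\ f|v|^2/\nu\ =\ \infty .
\end{equation}

\begin{Rem}\label{R:existence}
Admissible functions exist, by the following construction, cf.\
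\cite[Lemma~4.11]{Br15}. Choose a smooth increasing function $b\ge1$ with
$b(\rho)\ge\nu/|v|^2$ outside a compact set, and define $s$ by $s(0)=0$ and
$1/s'(t)=\int_t^\infty e^{-u}b(u)^{-1}du$. Then $s'\ge e^tb$ and
$0<s''/(s')^2\le e^{-t}$. Since $|df|=s''(\rho)|v|$ and $\nu\ge|v|$, the quotient
in \eqref{E:admissible} is at least $e^\rho/3$ outside a compact set.
\end{Rem}

\subsection{Hodge theory on a complete manifold}\label{SS:hodge}
Consider the square-integrable $(0,\bullet)$-forms with values in any Hermitian
holomorphic bundle over a complete Hermitian manifold. Give $\p$ its maximal
domain, let $\p^*$ be its Hilbert space adjoint, and let $D=\p+\p^*$, with domain
$\Dom\p\cap\Dom\p^*$. We use three standard facts, cf.\
\cite[\S\S3.1, 3.3 and Appendix~A]{MM}.
\begin{enumerate}
\item[(H1)] $D$ is self-adjoint, $\|D\alpha\|^2=\|\p\alpha\|^2+\|\p^*\alpha\|^2$,
and there is an orthogonal decomposition
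$\Ker\p=\Ker D\oplus\overline{\IM\p}$.
\item[(H2)] Smooth compactly supported forms are dense in $\Dom\p$ and in
$\Dom D$ for the respective graph norms (Andreotti and Vesentini \cite{AV}).
\item[(H3)] $D$ is elliptic. Thus $\alpha$ is smooth if $D\alpha$ is smooth. By
the local elliptic estimate and the Rellich lemma, a sequence bounded in the graph
norm of $D$ has a subsequence converging in $L_2$ on every compact set.
\end{enumerate}
When all the data are $G$-invariant, averaging over $G$ shows that the same facts
hold on the subspace of invariant forms.

\section{The background cohomology of a tamed manifold}\label{S:results}

In this section we state the comparison theorem and show that it implies the main
results of \cite{Br15}.

\subsection{Deformed Dolbeault cohomology}
Let $s$ be admissible for $h^E$ and put $\phi=s(\rho)$. The operator
$\p_s=e^{-\phi}\circ\p\circ e^\phi$ acts, with its maximal domain, on the space
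$L_2\Omega^{0,\bullet}(M,E)$ defined by $g^M$ and $h^E$. The deformed cohomology
is
\[
   H^{0,\bullet}_s(M,E)\ :=\ \Ker\p_s\big/\,\overline{\IM\p_s}.
\]
For an irreducible representation $V$ let $H^{0,p}_{s,V}(M,E)$ be its $V$-isotypic
component in degree $p$. One calls $s$ \emph{$V$-generic} if it minimizes the
dimension of this space, for all $p$, among the admissible functions. The
background cohomology $H^{0,p}_{\bg,V}(M,E)$ is $H^{0,p}_{s,V}(M,E)$ for such an
$s$.

The smooth $V$-isotypic forms make up a direct summand of the ordinary Dolbeault
complex $(\Omega^{0,\bullet}(M,E),\p)$. We denote the cohomology of this summand
by $H^{0,\bullet}_V(M,E)$.

\begin{Thm}\label{T:comparison}
Let $s$ be admissible for $h^E$ and let $V\in\Irr G$. Then $H^{0,p}_{s,V}(M,E)$ is
finite dimensional, each of its classes contains a smooth $V$-isotypic form
$\alpha$, and the rule $[\alpha]\mapsto[e^\phi\alpha]$ defines an isomorphism of
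representations
\[
   I_{s,h^E}:\ H^{0,p}_{s,V}(M,E)\ \longrightarrow\ H^{0,p}_V(M,E).
\]
In particular, every admissible function is $V$-generic for every $V$.
\end{Thm}

We prove this in Sections~\ref{S:cartan} and~\ref{S:proof}.

\subsection{Independence of the function and of the Hermitian metric}
For $V$-generic functions, the two parts of the next theorem give Theorems~5.7
and~5.9 of \cite{Br15}.

\begin{Thm}\label{T:independence}
Let $V\in\Irr G$.

\textup{1.} For functions $s_i$ admissible for $h^E$ there are canonical
isomorphisms
\[
   \Phi^V_{s_1s_2}:\,H^{0,\bullet}_{s_1,V}(M,E)\to H^{0,\bullet}_{s_2,V}(M,E),
   \qquad \Phi^V_{s_2s_3}\circ\Phi^V_{s_1s_2}=\Phi^V_{s_1s_3}.
\]
If $\tau=s_2-s_1\ge0$, then $\Phi^V_{s_1s_2}$ is induced by
$\alpha\mapsto e^{-\tau(\rho)}\alpha$.

\textup{2.} Write $E_i=(E,h^E_i)$, and let $s$ be admissible for each of the
metrics $h_i^E$. There are canonical isomorphisms
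\[
   \Theta^V_{h^E_1h^E_2}:\,H^{0,\bullet}_{s,V}(M,E_1)\to H^{0,\bullet}_{s,V}(M,E_2),
   \qquad \Theta^V_{h^E_2h^E_3}\circ\Theta^V_{h^E_1h^E_2}=\Theta^V_{h^E_1h^E_3}.
\]
If $h_1^E\ge h_2^E$, then $\Theta^V_{h^E_1h^E_2}$ is induced by the inclusion of
the $L_2$-spaces.
\end{Thm}

\begin{proof}
Set
\[
   \Phi^V_{s_1s_2}\ :=\ I_{s_2,h^E}^{-1}\circ I_{s_1,h^E},\qquad
   \Theta^V_{h^E_1h^E_2}\ :=\ I_{s,h_2^E}^{-1}\circ I_{s,h_1^E}.
\]
The cocycle conditions are immediate. Multiplication by $e^{-\tau(\rho)}$ in
part~1 and the inclusion in part~2 are bounded equivariant maps which intertwine
the differentials, so they act on the reduced cohomology. Both preserve smoothness
and leave the associated form $e^\phi\alpha$ unchanged; in part~1 this is the
identity $e^{s_2(\rho)}e^{-\tau(\rho)}\alpha=e^{s_1(\rho)}\alpha$. Hence they
induce $\Phi^V_{s_1s_2}$ and $\Theta^V_{h^E_1h^E_2}$.
\end{proof}

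\section{The Cartan formula near infinity}\label{S:cartan}

In this section we reduce Theorem~\ref{T:comparison} to a statement about
invariant forms and prove the inequality on which the argument rests.

\subsection{Two reductions}\label{SS:reductions}
The $V$-isotypic component of a representation $W$ is naturally isomorphic to
$V\otimes(W\otimes V^*)^G$. Give $V^*$ an invariant Hermitian product. Replacing
$E$ by $E\otimes V^*$ changes $\mu^\E(\bfv)$ by a term of norm at most a constant
times $|\bfv|$, so \eqref{E:growth} remains true. It is therefore enough to prove
the theorem for the trivial representation, assuming only \eqref{E:growth}.

Next, multiplication by $e^\phi$ turns $\p_s$ into $\p$ and maps
$L_2\Omega^{0,\bullet}(M,E)$ unitarily onto the space of forms with finite norm
\[
   \|\alpha\|^2\ :=\ \int_M|\alpha|^2\,dm,\qquad dm\ :=\ e^{-2\phi}\,d\mathrm{vol}.
\]
Let $\calH$ be the invariant part of this Hilbert space, with scalar product
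$(\cdot,\cdot)$. From now on $\p^*$ and $D$ are the operators on $\calH$ given by
Subsection~\ref{SS:hodge} for the metric $e^{-2\phi}h^E$. The pointwise product
$\langle\cdot,\cdot\rangle$, the norm $|\cdot|$ and the connection $\n$ still
refer to $h^E$. Finally, let $\calA=\Omega^{0,\bullet}(M,E)^G$. Our task is to
compare the reduced cohomology of $(\calH,\p)$ with the cohomology of
$(\calA,\p)$.

\subsection{The operator $T$}
Choose $a$ with $K\subset M_a$. On $U=\{\rho>a\}$ consider the invariant vector
fields
\[
   X\ :=\ \frac{\n\rho}{|\n\rho|}\ =\ \frac{Jv}{|v|},\qquad
   Z\ :=\ X+iJX\ =\ X-\frac{iv}{|v|}.
\]
The field $Z$ has type $(0,1)$, and $|\iota_Z\alpha|\le\sqrt2\,|\alpha|$. The
operator
\[
   T\ :=\ \p\,\iota_Z+\iota_Z\,\p
\]
preserves degrees and commutes with $G$. It commutes with $\p$ because $\p^2=0$.

\begin{Lem}\label{L:cartan}
On invariant forms over $U$ we have $T=\n_X+B$, where $B$ is a smooth invariant
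endomorphism of $\E$. Moreover,
\begin{equation}\label{E:w}
   w\ :=\ f|v|-\|B\|-\tfrac12\Div X\ \longrightarrow\ \infty
   \qquad\text{as } x\to\infty,
\end{equation}
where $\|B\|$ is the pointwise operator norm.
\end{Lem}

\begin{proof}
Let $e_j$ be a local orthonormal frame of $T^{0,1}M$ and $\theta^j$ the dual
frame. The metric is K\"ahler on $U$, so $\p=\sum\theta^j\wedge\n_{e_j}$ there.
The Leibniz rule gives the Cartan formula
\[
   T\ =\ \n_Z+\sum_j\theta^j\wedge\iota_{\n_{e_j}Z}.
\]
If $\alpha$ is invariant, then $\n_v\alpha=\mu^\E(\bfv)\alpha$, by \eqref{E:muE}
applied at each point $x$ with $\bfu=\bfv(x)$. Hence $T\alpha=\n_X\alpha+B\alpha$,
where
\begin{equation}\label{E:B}
   B\ =\ -\frac{i}{|v|}\,\mu^\E(\bfv)+\sum_j\theta^j\wedge\iota_{\n_{e_j}Z}.
\end{equation}
Since $J$ is parallel, $\|\n X\|\le\|\n v\|/|v|$. It follows that
$\|B\|+\frac12|\Div X|\le C\nu/|v|$ for a constant $C$. Thus
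\[
   w\ \ge\ \frac{\nu}{|v|}\,\Big(\frac{f|v|^2}{\nu}-C\Big),
\]
and \eqref{E:w} follows from \eqref{E:growth} and $\nu\ge|v|$.
\end{proof}

\subsection{The main inequality}
Fix $c>a$ such that $w\ge1$ on $\{\rho\ge c\}$. Let $\calA_+\subset\calA$ consist
of the forms which vanish on $M_c$. The operators $\p$, $\iota_Z$ and $T$ act on
$\calA_+$.

\begin{Lem}\label{L:inequality}
For all $\beta\in\calA_+$ and $r>c$,
\begin{equation}\label{E:inequality}
   \int_{M_r}w\,|\beta|^2\,dm\ \le\ \RE\int_{M_r}\langle T\beta,\beta\rangle\,dm .
\end{equation}
\end{Lem}

\begin{proof}
We have $X\phi=f|v|$ and, by Lemma~\ref{L:cartan},
\begin{equation}\label{E:onesided}
   \RE\langle\n_X\beta,\beta\rangle\ \le\
   \RE\langle T\beta,\beta\rangle+\|B\|\,|\beta|^2 .
\end{equation}
Therefore
\begin{align*}
   \tfrac12\Div\big(e^{-2\phi}|\beta|^2X\big)
   \ &=\ e^{-2\phi}\Big(\RE\langle\n_X\beta,\beta\rangle
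          +\big(\tfrac12\Div X-f|v|\big)|\beta|^2\Big)\\
   &\le\ e^{-2\phi}\Big(\RE\langle T\beta,\beta\rangle-w\,|\beta|^2\Big).
\end{align*}
The integral of the left hand side over $M_r$ is non-negative by the divergence
theorem, since $X$ is the outward unit normal to $\partial M_r$.
\end{proof}

\section{Proof of Theorem~\ref{T:comparison}}\label{S:proof}

In this section we apply \eqref{E:inequality} twice, first to make smooth forms
square-integrable and then to show that $D$ has closed range. Fix a smooth
invariant function $\chi:M\to[0,1]$ which vanishes on $M_c$ and equals $1$ outside
$M_{c+1}$.

\begin{Lem}\label{L:homotopy}
Let $\alpha\in\calA$ have degree $p$ and suppose that $\p\alpha\in\calH$. Then
$\alpha-\p\gamma\in\calH$ for some $\gamma\in\calA$ of degree $p-1$
\textup{(}with $\gamma=0$ if $p=0$\textup{)}.
\end{Lem}

\begin{proof}
We first show that $T:\calA_+\to\calA_+$ is bijective. The function $\rho$ is
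proper and grows at unit rate along the flow of $X/|v|$. This flow therefore
identifies $U$ with $\rho^{-1}(c)\times(a,\infty)$, in such a way that $\rho=t$
and $X=|v|\,\partial_t$. Given $\sigma\in\calA_+$, the equation
\[
   \n_X\beta+B\beta\ =\ \sigma
\]
is a linear ordinary differential equation in $t$, depending smoothly on a point
of $\rho^{-1}(c)$. It has a unique solution $\beta$ vanishing at $t=c$, and this
solution is smooth on $U$. By uniqueness, $\beta$ is invariant and vanishes for
$t\le c$. Extended by zero, it is the only element of $\calA_+$ with
$T\beta=\sigma$.

By \eqref{E:inequality}, the bound $w\ge1$ and the Cauchy--Schwarz inequality, we
have $\int_{M_r}|\beta|^2dm\le\int_{M_r}|\sigma|^2dm$ for all $r>c$. Hence
\begin{equation}\label{E:inverse}
   \|T^{-1}\sigma\|\ \le\ \|\sigma\|,\qquad \sigma\in\calA_+\cap\calH .
\end{equation}

Now set $\gamma=T^{-1}\iota_Z(\chi\alpha)$. As $T^{-1}$ commutes with $\p$,
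\[
   \chi\alpha\ =\ T^{-1}(\p\,\iota_Z+\iota_Z\,\p)(\chi\alpha)
   \ =\ \p\gamma+T^{-1}\iota_Z\,\p(\chi\alpha).
\]
In other words,
\[
   \alpha-\p\gamma\ =\ (1-\chi)\alpha
   +T^{-1}\iota_Z\big(\p\chi\wedge\alpha+\chi\,\p\alpha\big).
\]
Since $1-\chi$ and $\p\chi$ have compact support and $\p\alpha\in\calH$, the right
hand side belongs to $\calH$ by \eqref{E:inverse}.
\end{proof}

\begin{Lem}\label{L:closedrange}
The kernel of $D$ on $\calH$ is finite dimensional, and
$\IM D=(\Ker D)^\perp$.
\end{Lem}

\begin{proof}
Let $\alpha\in\calA$ have compact support and put $\beta=\chi\alpha$. By
\eqref{E:inequality} with large $r$, the definition of $T$, and (H1),
\[
   \|w^{1/2}\beta\|^2\ \le\ \RE(\iota_Z\beta,\p^*\beta)+\RE(\iota_Z\p\beta,\beta)
   \ \le\ 2\,\|\beta\|\,\|D\beta\| .
\]
Since $\|\beta\|\le\|w^{1/2}\beta\|$, this gives
\begin{equation}\label{E:tail}
   \|w^{1/2}\chi\alpha\|\ \le\ 2\,\|D(\chi\alpha)\|
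   \ \le\ 2\,\|D\alpha\|+2\,\big\|\,|d\chi|\,\alpha\big\| .
\end{equation}
By (H2) and Fatou's lemma, \eqref{E:tail} holds for all $\alpha\in\Dom D$. As
$w\to\infty$, the integral $\int_{M\setminus M_r}|\alpha|^2dm$ tends to zero as
$r\to\infty$, uniformly on the unit ball of the graph norm. Together with (H3)
this shows that the embedding $\Dom D\subset\calH$ is compact. So the self-adjoint
operator $D$ has compact resolvent, and both assertions follow.
\end{proof}

\subsection{End of the proof}\label{SS:end}
By (H1) the reduced cohomology of $(\calH,\p)$ is isomorphic to $\Ker D$, which is
finite dimensional by Lemma~\ref{L:closedrange}. Let $\calC^p$ be the space of
$\p$-closed forms of degree $p$ in $\calA\cap\calH$. It maps both to the reduced
cohomology of $(\calH,\p)$ and to the cohomology of $(\calA,\p)$ in degree $p$. It
remains to check that these two maps are onto and have the same kernel.

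The first map is onto because the elements of $\Ker D$ are smooth. The second is
onto by Lemma~\ref{L:homotopy} applied to closed forms.

Suppose that $\alpha\in\calC^p$ equals $\p\beta$ with $\beta\in\calA$. By
Lemma~\ref{L:homotopy} applied to $\beta$, there is $\gamma\in\calA$ with
$\beta-\p\gamma\in\calH$. Then $\alpha=\p(\beta-\p\gamma)$ is zero in the reduced
cohomology.

Conversely, suppose that $\alpha\in\calC^p$ is zero in the reduced cohomology.
Then $\alpha\perp\Ker D$, so $\alpha=D\beta$ for some $\beta\in\Dom D$ by
Lemma~\ref{L:closedrange}. By (H3), $\beta\in\calA$. The form
$\p^*\beta=\alpha-\p\beta$ lies in $\Ker\p$ and is orthogonal to $\Ker\p$, so it
vanishes. Thus $\alpha=\p\beta$ is exact in $\calA$. \hfill$\square$

\section{The Kodaira-type vanishing theorem}\label{S:vanishing}

In this section we recover the vanishing theorem \cite[Theorem~8.1]{Br15} from
\eqref{E:tail}. Let $L$ be an equivariant Hermitian holomorphic line bundle with
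positive curvature, and define $\mu^L$ as in \eqref{E:muE}. We assume that $L$ is
related to the moment map by the Kostant formula
\begin{equation}\label{E:kostant}
   \mu^L(\bfu)\ =\ 2\pi i\,\langle\mu,\bfu\rangle,\qquad\bfu\in\grg .
\end{equation}
This relation is not listed in the statement in \cite{Br15}, but the proof there
uses it, and we claim nothing without it.

\begin{Thm}\label{T:kodaira}
Suppose that the tamed manifold $M$ is K\"ahler everywhere and that $L$ is as
above. Given $E$ and $V\in\Irr G$, there is $k_0$ such that
\[
   H^{0,p}_{\bg,V}(M,E\otimes L^{\otimes k})\ =\ 0\qquad
   \text{for all } p>0,\ k\ge k_0 .
\]
\end{Thm}

\begin{proof}
By Theorem~\ref{T:comparison} it suffices to prove that
$H^{0,p}_V(M,E\otimes L^{\otimes k})=0$, and as in
Subsection~\ref{SS:reductions} we may take $V$ trivial. Choose $s$ admissible for
$E$ (Remark~\ref{R:existence}), and let $B$, $w$, $c$, $\chi$ be the objects
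constructed above for $E$.

By \eqref{E:B} and \eqref{E:kostant}, tensoring with $L^{\otimes k}$, $k\ge0$,
adds to $B$ the non-negative scalar $2\pi k|\mu|^2/|v|$. So \eqref{E:onesided}
holds for $E\otimes L^{\otimes k}$ with the same function $\|B\|$. Consequently
Lemma~\ref{L:inequality} and all of Section~\ref{S:proof} apply to this bundle
with the same $s$, $w$, $c$, $\chi$. Writing $D_k$ for the corresponding operator,
we must show that for large $k$ every invariant $\alpha\in\Ker D_k$ of degree
$p>0$ is zero. The constants below do not depend on $k$.

Fix a smooth compactly supported real function $\eta$ equal to $1$ on $M_{c+1}$.
From \eqref{E:tail} and $D_k\alpha=0$ we get
\begin{equation}\label{E:local}
   \|\alpha\|\ \le\ \|(1-\chi)\alpha\|+2\,\big\|\,|d\chi|\,\alpha\big\|
   \ \le\ C_1\|\eta\alpha\| .
\end{equation}
The Bochner--Kodaira formula \cite[3.71]{BGV}, with the metric $e^{-2\phi}h^E$ on
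$E$, reads
\[
   D_k^2\ =\ (\n^{0,1})^*\n^{0,1}+k\lambda+R .
\]
Here $\lambda$ and $R$ are bundle maps independent of $k$. The map $\lambda$ is
the action of the curvature of $L$, and it is positive definite in degrees $p>0$.
As $\eta$ has compact support, there are $\varepsilon>0$ and $C_2$ such that
\[
   (\varepsilon k-C_2)\,\|\eta\alpha\|^2\ \le\ \|D_k(\eta\alpha)\|^2
   \ \le\ \max|d\eta|^2\,\|\alpha\|^2\ \le\ C_3\,\|\eta\alpha\|^2 .
\]
For large $k$ this forces $\eta\alpha=0$, and then $\alpha=0$ by \eqref{E:local}.
\end{proof}

\end{document}
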